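\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sA}{\mathsf A}
\newcommand{\sF}{\mathsf f}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Separable relativistic mechanics of $N$ interacting particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
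\maketitle

\begin{abstract}
We construct Poincar\'e-invariant second-order equations of motion for any given number of interacting point particles in $3+1$ dimensions. The equations are defined for all positions and all subluminal velocities, and their solutions are global. They have covariant world lines, an invariant symplectic form, and the property of cluster separability. As the speed of light tends to infinity, they converge to Newton's equations for prescribed smooth central potentials of finite range. Thus relativistic invariance, invariant world lines and separability are compatible with interaction for three or more particles. The construction rests on a well-posedness theorem for weakly coupled Fokker actions of finite range: positions and velocities at mutually spacelike events determine exactly one motion, with a threshold on the coupling that does not depend on the data. We also show that many-body forces cannot be avoided.
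\end{abstract}

\section{Introduction}

Consider $N$ point particles in $\R^3$, moving with speeds less than $c$ according to
\begin{equation}\label{newton}
\frac{d^2x_i}{dt^2}=a_i(x_1,\dots,x_N,v_1,\dots,v_N),\qquad v_i=\frac{dx_i}{dt}.
\end{equation}
A solution draws $N$ world lines in Minkowski space. The system is \emph{Poincar\'e invariant} if every orthochronous Poincar\'e transformation maps the world lines of a solution to those of a solution. A boost tilts the hyperplanes of simultaneity, so this is a nonlinear condition on the accelerations. For $c=1$ it implies the Currie-Hill equations \cite{Currie,Hill}: for every $i$ and every $n\in\R^3$,
\begin{equation}\label{CH}
\sum_j\Big[n\cdot(x_j-x_i)\,\big(v_j\cdot\partial_{x_j}+a_j\cdot\partial_{v_j}\big)+\big((n\cdot v_j)v_j-n\big)\cdot\partial_{v_j}\Big]a_i=(n\cdot a_i)v_i+2(n\cdot v_i)a_i.
\end{equation}
One also wants the system to be \emph{cluster separable} \cite{Foldy}: when two sets of particles are moved far apart, each should obey its own equations.

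The search for a relativistic Hamiltonian mechanics of particles goes back to Dirac \cite{Dirac}. The no-interaction theorem \cite{CJS,Leutwyler} shows that the positions cannot be canonical coordinates in such a mechanics unless the particles are free. This leaves the question of whether an interacting system \eqref{newton} can be invariant, Hamiltonian and separable at once, with noncanonical positions. For $N\geq3$, a negative answer was obtained within a specific constraint formalism \cite{Balachandran}. We show that the answer is positive.

\paragraph{Existence of separable systems.}
Fix $N$, masses $m_i>0$, smooth compactly supported central potentials $V_{ij}$, and an order of differentiability $k$. For every sufficiently large $c$, we construct $C^k$ accelerations on the whole phase space $(\R^3\times\{|v|<c\})^N$, and accelerations $a_i^I$ for all subsystems $I$. Each of these systems is complete, Poincar\'e invariant and Hamiltonian. Moreover,
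$$
|a_i-a_i^I|\leq Ce^{-\kappa\ell}\quad(i\in I),\qquad
\Big|a_i+\frac1{m_i}\sum_{j\ne i}\nabla V_{ij}(x_i-x_j)\Big|\leq\frac Cc\big(1+\max_j|v_j|\big).
$$
In the first estimate, $\ell$ is the distance from $I$ to the other particles, and the velocities are arbitrary. The second one holds for $\max_j|v_j|\leq c/2$. This is our main result (Theorem~\ref{thm:main}). The threshold on $c$ depends on $N$ and $k$, and the accelerations are obtained by a convergent iteration, not in closed form.

\paragraph{Cauchy problem for Fokker actions.}
We start from an action that couples whole world lines \cite{Fokker}. Its invariance is manifest, but its Euler-Lagrange equations contain advanced and retarded terms. For finite range and weak coupling, we prove that positions and velocities at mutually non-timelike events determine a unique solution (Theorem~\ref{thm:cauchy}). Invariance then passes to the resulting system \eqref{newton}.

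The difficulty is that one coupling constant must serve for all velocities and all frames, whereas time dilation makes the advances and delays unbounded. We divide the particles into groups, each of bounded diameter in velocity space, with wide gaps between the groups. Conservation of momentum prevents the gaps from closing, so distinct groups never interact (Lemma~\ref{lem:confinement}). In the rest frame of one group, and in a time coordinate fitted to the initial events, the advances and delays are uniformly bounded.

\paragraph{Hamiltonian structure.}
The boundary term of the action defines an invariant two-form on phase space. We prove that it is nondegenerate everywhere and that the Poincar\'e group has an equivariant momentum map (Theorem~\ref{thm:symplectic}). The symplectic form and the ten generators are separable as well (Proposition~\ref{prop:cluster}).

\paragraph{Many-body forces.}
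Although the action contains only pair terms, the accelerations are not sums of pair terms. This is unavoidable: for identical particles, additive pair accelerations that are invariant and decay at infinity must vanish (Proposition~\ref{prop:pairs}).

\paragraph{Related work.}
The theory of invariant systems \eqref{newton} is known as predictive relativistic mechanics \cite{Bel,DrozVincent}; see also \cite{ArensBabbitt}. The idea of extracting such systems from advanced or retarded equations is old, and it has been carried out in formal power series \cite{Kerner,BelSalas,Hill}. Exact examples exist in $1+1$ dimensions \cite{Balog,RS}. The lack of solutions of \eqref{CH} in $3+1$ dimensions is discussed in \cite{Balog,Lusanna}. Hamiltonian models in the manner of \cite{BT} can be given invariant world lines \cite{SMG}, but they use a simultaneity defined by the whole system, which conflicts with separability (see \cite{Balachandran,Ciaglia}). Separable realizations of the Poincar\'e group, without a requirement on world lines, are constructed in \cite{Sokolov,CoesterPolyzou}. We know of no earlier global system for $N\geq3$ with all the properties in Theorem~\ref{thm:main}.

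Equations with smooth covariant kernels appear in \cite{VanDamWigner}. The conserved momentum that we use is that of \cite{DettmanSchild}, and presymplectic forms for nonlocal Lagrangians are constructed formally in \cite{LlosaVives}. Rigorous results on Newtonian data for the Wheeler-Feynman and Synge equations include \cite{Driver79,BDD,DeckertHinrichs}. Our fixed point argument in exponentially weighted spaces is a version of the method of special solutions of Ryabov and Driver \cite{Driver68,Chicone}, whose use for relativistic equations of motion was proposed in \cite{CKMR}. What we add is uniformity over all velocities and all initial surfaces, together with nondegeneracy and separability.

\medskip
Section~\ref{sec:fokker} introduces the actions and confines the velocities. Section~\ref{sec:cauchy} solves the Cauchy problem, and Section~\ref{sec:hamilton} treats the symplectic structure and separability. Section~\ref{sec:potentials} applies these results to pair potentials, and Section~\ref{sec:conclusion} lists what remains open. The fixed point lemma is proved in the appendix.

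\section{Fokker actions of finite range}\label{sec:fokker}

\subsection{World lines and equations of motion}

Until Section~\ref{sec:potentials} we take $c=1$. For $X=(X^0,x)$ and $Y=(Y^0,y)$ in $\R^{1,3}$, let $\ip XY=-X^0Y^0+x\cdot y$. Gradients on $\R^{1,3}$ refer to this product. The space of four-velocities is $\Hy=\{u\mid\ip uu=-1,\ u^0>0\}$, with distance given by $\cosh d(u,u')=-\ip u{u'}$. Put $e_0=(1,0)$. For $e\in\Hy$, the Euclidean norm in the rest frame of $e$ is given by $|X|_e^2=\ip XX+2\ip Xe^2$, and
\begin{equation}\label{norms}
|X|_{e'}\leq \exp(d(e,e'))\,|X|_e .
\end{equation}

A \emph{world line} is a $C^2$ map $X:\R\to\R^{1,3}$ with $u=\dot X\in\Hy$. A dot denotes the derivative in proper time. The proper acceleration $|\dot u|_u$ is the speed of $u$ in $\Hy$. A \emph{state} is a pair $(X,u)\in\R^{1,3}\times\Hy$. Given $R\geq1$, two states $(X,u)$ and $(X',u')$ are \emph{in range} if
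$$
d(u,u')\leq R,\qquad |X-X'|_u\leq R,\qquad |X-X'|_{u'}\leq R.
$$

\begin{assumption}\label{ass}
For $i\ne j$, the kernel $\Lambda_{ij}(\xi,w,w')$ is a smooth function of $\xi\in\R^{1,3}$ and of two future timelike vectors $w,w'$. It is positively homogeneous of degree one in each of $w,w'$, is invariant under orthochronous Lorentz transformations, and satisfies $\Lambda_{ji}(-\xi,w',w)=\Lambda_{ij}(\xi,w,w')$. There is $R\geq1$ such that $\Lambda_{ij}(X-X',u,u')=0$ unless $(X,u)$ and $(X',u')$ are in range.
\end{assumption}

We fix $N$, masses $m_i>0$, kernels satisfying Assumption~\ref{ass}, and an integer $k\geq3$. Unless otherwise stated, constants depend only on these data. The phrase ``for small $\eps$'' means for $|\eps|\leq\eps_0$, where $\eps_0>0$ is such a constant, chosen to work for all subsystems.

Consider the formal action
$$
-\sum_im_i\int d\tau-\eps\sum_{i<j}\iint\Lambda_{ij}\big(X_i(\tau)-X_j(\sigma),u_i(\tau),u_j(\sigma)\big)\,d\sigma\,d\tau .
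$$
From now on, kernels with indices $ij$ are evaluated at this argument, abbreviated $(\tau,\sigma)$. The Euler-Lagrange equations are
\begin{equation}\label{EL}
\dot\pi_i+\eps\sum_{j\ne i}\int\nabla_\xi\Lambda_{ij}\,d\sigma=0,\qquad\text{where}\quad \pi_i=m_iu_i-\eps\sum_{j\ne i}\int\nabla_w\Lambda_{ij}\,d\sigma .
\end{equation}

\begin{definition}
A \emph{motion} is an $N$-tuple of world lines satisfying \eqref{EL}. The \emph{equations of a subsystem} $G\subset\{1,\dots,N\}$ are obtained by restricting $i$ and $j$ to $G$.
\end{definition}

The integrals converge. Indeed, for a state $(X,u)$, the function $\sigma\mapsto-\ip{X_j(\sigma)-X}{u}$ has derivative at least one. Hence the values of $\sigma$ in range of $(X,u)$ lie in an interval of length $2R$, which stays bounded when the state varies in a compact set.

Set $\sA_{ij}=\nabla_w^2\Lambda_{ij}$ and $\sF_{ij}=D_\xi(\nabla_w\Lambda_{ij})[w]-\nabla_\xi\Lambda_{ij}$. Expanding $\dot\pi_i$ turns \eqref{EL} into
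\begin{equation}\label{EL2}
(m_i-\eps\sA_i)\dot u_i=\eps\sF_i,\qquad (\sA_i,\sF_i)=\sum_{j\ne i}\int(\sA_{ij},\sF_{ij})\,d\sigma .
\end{equation}
By Euler's identity, $\sF_i$ and the image of $\sA_i$ are orthogonal to $u_i$. The pairs of states in range form a compact set modulo the Poincar\'e group. Therefore $\sA_i$ and $\sF_i$ are bounded by a constant in the norm $|\cdot|_{u_i}$, for arbitrary world lines. For small $\eps$, every motion thus satisfies
\begin{equation}\label{acc}
|\dot u_i|_{u_i}\leq C|\eps|\leq\frac1{8R}.
\end{equation}
We call a world line \emph{admissible} if its proper acceleration is at most $1/(8R)$.

\subsection{Cuts and momentum}

A \emph{cut} of a family of world lines is a choice $\bt=(\tau_i)$ of one proper time on each line. It is \emph{achronal} if no two of the events $X_i(\tau_i)$ are timelike separated. For instance, the hyperplane $X^0=0$ defines an achronal cut.

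\begin{lemma}\label{lem:cut}
Let $\bt$ be an achronal cut of admissible world lines. Suppose that particle $i$ at time $\tau$ and particle $j$ at time $\sigma$ are in range, and that $(\tau-\tau_i)(\sigma-\tau_j)\leq0$. Then $|\tau-\tau_i|\leq4R$ and $|\sigma-\tau_j|\leq4R$. In particular, $u_i(\tau)$ and $u_j(\sigma)$ are within distance $1/2$ of $u_i(\tau_i)$ and $u_j(\tau_j)$, respectively.
\end{lemma}

\begin{proof}
Exchanging $i$ and $j$ if necessary, assume that $\tau\geq\tau_i$ and $\sigma\leq\tau_j$. Suppose that $\tau-\tau_i>4R$, and use the rest frame of $u_i(\tau)$. On $[\tau-4R,\tau]$, the velocity $u_i$ stays within distance $1/2$ of $e_0$. Hence $Y=X_i(\tau)-X_i(\tau-4R)$ satisfies $Y^0-|y|\geq4Re^{-1/2}>\sqrt2R$. The vector $Y'=X_j(\sigma)-X_i(\tau)$ has Euclidean norm at most $R$, so $Y+Y'$ is future timelike. Then so is
$$
X_j(\tau_j)-X_i(\tau_i)=\big[X_j(\tau_j)-X_j(\sigma)\big]+(Y+Y')+\big[X_i(\tau-4R)-X_i(\tau_i)\big],
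$$
a contradiction. If $\tau_j-\sigma>4R$, argue in the same way in the rest frame of $u_j(\sigma)$, with $Y=X_j(\sigma+4R)-X_j(\sigma)$.
\end{proof}

For a subsystem $G$ and $e\in\Hy$, put $E_{G,e}(\bt)=\sum_{i\in G}m_i\cosh d(u_i(\tau_i),e)$.

\begin{lemma}\label{lem:energy}
Let $\eps$ be small, and let $\bt,\bt'$ be achronal cuts of admissible world lines. Suppose that each $i\in G$ satisfies its equation for the subsystem $G$ between $\tau_i$ and $\tau_i'$. Then $E_{G,e}(\bt')\leq3E_{G,e}(\bt)$ for every $e\in\Hy$.
\end{lemma}

\begin{proof}
All sums, including those in $\pi_i$, are restricted to $G$. For an arbitrary cut, define
\begin{equation}\label{momentum}
P(\bt)=\sum_i\pi_i(\tau_i)+\eps\sum_{i\ne j}\int_{-\infty}^{\tau_i}\!\int_{\tau_j}^{\infty}\nabla_\xi\Lambda_{ij}\,d\sigma\,d\tau .
\end{equation}
For an achronal cut, the integrands have compact support in the domains of integration, by Lemma~\ref{lem:cut}. Changing the cut modifies these domains by strips that are bounded in one variable, so the same holds for every cut. The symmetry of the kernels gives $\nabla_\xi\Lambda_{jl}(\sigma,\tau)=-\nabla_\xi\Lambda_{lj}(\tau,\sigma)$, whence
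$$
\frac{\partial P}{\partial\tau_l}=\dot\pi_l(\tau_l)+\eps\sum_{j\ne l}\int_\R\nabla_\xi\Lambda_{lj}(\tau_l,\sigma)\,d\sigma .
$$
Thus $P(\bt')=P(\bt)$. At an achronal cut, Lemma~\ref{lem:cut} and \eqref{norms} give
$$
\Big|P(\bt)-\sum_im_iu_i(\tau_i)\Big|_e\leq C|\eps|\,E_{G,e}(\bt).
$$
For small $\eps$, it follows that $\frac12E_{G,e}\leq-\ip Pe\leq\frac32E_{G,e}$ at both cuts.
\end{proof}

\subsection{Confinement of the velocities}

Define $D_0>0$ by $\cosh D_0=3\sum_im_i/\min_im_i$.

\begin{definition}
Consider a partition of $\{1,\dots,N\}$ into \emph{groups} $G$, reference velocities $e_G\in\Hy$, and a number $D>0$. Put $\rho=D+D_0+1$. These data are \emph{adapted} to $u_1,\dots,u_N\in\Hy$ if
$$
d(u_i,e_G)<D\quad(i\in G),\qquad d(e_G,e_{G'})>2\rho+R+1\quad(G\ne G').
$$
\end{definition}

There is a constant $\rho_*$ such that any $u_1,\dots,u_N$ admit an adapted partition with $\rho\leq\rho_*$. To see this, start from singletons, with $e_{\{i\}}=u_i$ and $D=1$. Whenever two references are at distance at most $2\rho+R+1$, merge their groups, keep one of the two references, and add $2\rho+R+1$ to $D$. This stops after at most $N-1$ steps. We only use partitions with $\rho\leq\rho_*$. An adapted partition remains adapted to nearby velocities, and it restricts to an adapted partition of any subsystem, with the same value of $\rho$.

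\begin{lemma}\label{lem:confinement}
Let $\eps$ be small. Consider admissible world lines for which the cut $\bt=0$ is achronal, and a partition adapted to the velocities $u_i(0)$. Assume:
\begin{itemize}
\item[$(*)$] if $\bt$ is an achronal cut with $d(u_i(\tau_i),e_G)\leq\rho$ for all $G$ and all $i\in G$, then each particle $i$ satisfies at $\tau_i$ the equation of its own group.
\end{itemize}
Then $d(u_i(\tau),e_G)<\rho$ for all $G$, $i\in G$ and $\tau\in\R$. Consequently, particles of different groups are never in range, and the world lines form a motion. Conversely, every motion for which the cut $\bt=0$ is achronal satisfies $(*)$.
\end{lemma}

\begin{proof}
Achronality means that $|X_i^0(0)-X_j^0(0)|\leq|x_i(0)-x_j(0)|$. So the initial events lie on the graph $X^0=\theta_0(x)$ of a $1$-Lipschitz function $\theta_0:\R^3\to\R$. The function $T=X^0-\theta_0(x)$ has achronal level sets. It increases strictly along each world line, at a rate bounded below as long as the velocity is bounded.

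Suppose that some particle reaches distance $\rho$ from its reference velocity at a positive time. Let $s_*$ be the first level of $T$ at which this occurs. Every particle then crosses all the levels $s\in[0,s_*]$, and the corresponding cuts satisfy the condition in $(*)$. Apply Lemma~\ref{lem:energy} to each group, between the levels $0$ and $s_*$. At level $s_*$, for $i\in G$, we obtain
$$
\cosh d(u_i,e_G)\leq\cosh D_0\cosh D\leq\cosh(D+D_0)<\cosh\rho,
$$
a contradiction. Negative times are treated in the same way. All levels of $T$ are now reached, so $(*)$ gives the equations of the groups at all times. Velocities of different groups stay more than $R$ apart, so these are the equations \eqref{EL}.

For the converse, a motion is admissible by \eqref{acc}. Let $\bt$ be as in $(*)$. If $i\in G$ at time $\tau_i$ is in range of $j\in G'$ at some time, then Lemma~\ref{lem:cut} gives $d(e_G,e_{G'})\leq2\rho+R+\frac12$. Hence $G'=G$, and the terms of \eqref{EL2} coming from other groups vanish at $\tau_i$.
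\end{proof}

\section{The Cauchy problem}\label{sec:cauchy}

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm:cauchy}
For small $\eps$, the following holds. Given $N$ events, no two of them timelike separated, and $N$ velocities in $\Hy$, there is exactly one motion with these states at $\bt=0$.
\end{theorem}

\begin{proof}
Choose an adapted partition. We first write the equations of one group $G$ in the form required by Lemma~\ref{lem:special} of the appendix, with constants independent of the data.

\emph{Step 1: a time coordinate.} Use an inertial frame in which $e_G=e_0$. The initial events lie on the graph of a $1$-Lipschitz function $\theta_0$. Let $\theta$ be the convolution of $\theta_0$ with a fixed radial mollifier supported in the unit ball. Then $|\theta-\theta_0|\leq1$ and $|\nabla\theta|\leq1$, and the higher derivatives of $\theta$ have universal bounds. Put $s=X^0-\theta(x)$. The initial events have coordinates $s_i\in[-1,1]$.

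Describe a state at level $s$ by $y=(x,p)\in\R^6$, where $u=u(p)=(\sqrt{1+|p|^2},p)$. Along a world line,
$$
\frac{ds}{d\tau}=J(y):=u^0-\nabla\theta(x)\cdot p,\qquad e^{-d(u,e_0)}\leq J(y)\leq e^{d(u,e_0)}.
$$
The separation between a state $y$ at level $s$ and a state $y'$ at level $s+r$ is
$$
\xi(y,y',r)=\big(\theta(x)-\theta(x')-r,\ x-x'\big).
$$

\emph{Step 2: truncation.} Fix smooth functions $\chi_l(p)\in[0,1]$, for $l=1,2$, equal to one when $d(u(p),e_0)\leq\rho_*+l-1$ and to zero when $d(u(p),e_0)\geq\rho_*+l$. Set
$$
W_{ij}(y,y',r)=\frac{\chi_1(p)}{J(y')}\,(\sA_{ij},\sF_{ij})\big(\xi(y,y',r),u(p),u(p')\big).
$$
On the support of $W_{ij}$, the momenta $p,p'$ are bounded. By \eqref{norms}, $|x-x'|$ and $|r|$ are there at most $L=2Re^{\rho_*+1}$. Let $\Pi$ denote the spatial part of a four-vector. For $(\sA,\sF)$ in a fixed small ball around zero, set
$$
F_i(y,\sA,\sF)=\frac{\chi_2(p)}{J(y)}\big(p,\ \Pi(m_i-\sA)^{-1}\sF\big),
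$$
and extend $F_i$ to all $(\sA,\sF)$ by a fixed cutoff. The functions $F_i$, $W_{ij}$ and their derivatives up to order $k+1$ are bounded by a constant $K$. This constant depends neither on $\theta$ nor, by invariance of the kernels, on the frame. The truncated system is
\begin{equation}\label{truncated}
\frac{dy_i}{ds}=F_i\Big(y_i(s),\ \eps\sum_{j\in G\setminus\{i\}}\int_{-L}^LW_{ij}\big(y_i(s),y_j(s+r),r\big)\,dr\Big),\qquad y_i(s_i)=\eta_i\qquad(i\in G),
\end{equation}
where $\eta_i$ represents the initial state. For small $\eps$, the second argument of $F_i$ always lies in the small ball, and Lemma~\ref{lem:special} gives a unique global solution.

\emph{Step 3: uniqueness.} Consider a motion with the given data. By Lemma~\ref{lem:confinement}, each group obeys its own equations, with velocities within distance $\rho_*$ of $e_G$. Hence $s$ is a global parameter on its world lines, and \eqref{EL2} becomes \eqref{truncated}. The motion is therefore unique.

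\emph{Step 4: existence.} Solve \eqref{truncated} for each group. Since $dp_i/ds=0$ wherever $\chi_1(p_i)=0$, we have $d(u(p_i),e_0)\leq\rho_*+1$ for all $s$. Thus $\chi_2=1$ along the solution, and $J$ is bounded above and away from zero. The curves $(s+\theta(x_i(s)),x_i(s))$, parametrized by proper time, are world lines with velocities $u(p_i)$. With $\sA_i,\sF_i$ computed within the group, they satisfy
$$
\big(m_i-\eps\chi_1(p_i)\sA_i\big)\dot u_i=\eps\chi_1(p_i)\sF_i .
$$
Indeed, $\dot u_i$ and the solution of this linear equation are both orthogonal to $u_i$, and they have the same spatial part. As in \eqref{acc}, the world lines are admissible. Since $\rho\leq\rho_*$, they satisfy $(*)$. By Lemma~\ref{lem:confinement}, they form a motion.
\end{proof}

\subsection{Newton equations and commuting vector fields}\label{sec:newton}

Let $\Gamma=(\R^3\times\{|v|<1\})^N$. For $\gamma\in\Gamma$, let $(X_i^\gamma)$ be the motion with positions and velocities $\gamma$ on the hyperplane $X^0=0$, reached at $\bt=0$. We define $a_i(\gamma)$ as the ordinary acceleration of particle $i$ at that instant:
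\begin{equation}\label{defa}
a_i=\frac{\Pi\dot u_i-\dot u_i^0\,v_i}{(u_i^0)^2}.
\end{equation}
The same construction for a subsystem $I$ gives $a_i^I$.

Near a point of $\Gamma$ we can keep the partition and its frames fixed. In the frame of a group, the hyperplane $X^0=0$ is the graph of a linear function $\theta_0(x)=\beta\cdot x$ with $|\beta|<1$. Then $\theta=\theta_0$ and $s_i=0$, and the initial values $\eta=(\eta_i)$ are smooth local coordinates on $\Gamma$. We call them \emph{group coordinates}.

\begin{corollary}\label{cor:newton}
For small $\eps$, the functions $a_i$ are of class $C^k$ on $\Gamma$. The solutions of \eqref{newton} are global, and their graphs are exactly the motions. In particular, \eqref{newton} is Poincar\'e invariant.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:special}, $y_i$ is a $C^k$ function of $(s,\eta)$. So is the proper time $\int_0^sJ^{-1}\,ds'$, whose derivative in $s$ is positive. Therefore $(X_i^\gamma(\tau),u_i^\gamma(\tau))$ is $C^k$ in $(\tau,\gamma)$, and \eqref{EL2} shows that $a_i$ is $C^k$.

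The set of motions is Poincar\'e invariant. By invariance under time translations and by uniqueness, every motion solves \eqref{newton} at all times. There is a motion through each point of $\Gamma$, so uniqueness for the ordinary differential equation \eqref{newton} shows that it has no other solutions.
\end{proof}

Let $\M$ be the set of motions, with arbitrary origins of proper time. We identify it with $\Gamma\times\R^N$ by sending $(\gamma,\bt)$ to $(X_i^\gamma(\tau_i+\cdot))_i$. Put $H_i=\partial/\partial\tau_i$. World lines cross spacelike hyperplanes transversally, so the Poincar\'e group acts on $\M$ in a $C^k$ manner. This action commutes with the flows of the $H_i$, and it descends to $\Gamma=\M/\R^N$.

We also obtain the manifestly covariant form of predictive mechanics \cite{DrozVincent}. Let $\mathcal D\subset(\R^{1,3}\times\Hy)^N$ be the open set of states whose events are pairwise spacelike separated.

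\begin{corollary}
For small $\eps$, there are Poincar\'e-covariant $C^k$ functions $\alpha_i:\mathcal D\to\R^{1,3}$ such that $\dot u_i=\alpha_i$ at every cut of a motion whose states lie in $\mathcal D$. The $N$ vector fields $u_i\cdot\partial_{X_i}+\alpha_i\cdot\partial_{u_i}$ commute.
\end{corollary}

\begin{proof}
The evaluation at $\bt=0$ is a $C^k$ map, and by Theorem~\ref{thm:cauchy} it is a bijection from an open subset of $\M$ onto $\mathcal D$. Near a point of $\mathcal D$, fix the partition, the functions $\theta$ and the levels $s_i$, and let $\eta$ vary. By Lemma~\ref{lem:special} and Step 4 above, this gives a $C^k$ right inverse of the evaluation over a submanifold of codimension $N$. The images of the $H_i$ span a complement to its tangent space, because $J>0$. The differential of the evaluation is therefore onto. Both spaces have dimension $7N$, so the evaluation is a $C^k$ diffeomorphism. The stated vector fields are the images of the commuting fields $H_i$.
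\end{proof}

\section{Hamiltonian structure and separability}\label{sec:hamilton}

\subsection{The invariant symplectic form}

A tangent vector $\delta$ to $\M$ induces variations $\delta X_i(\tau)$ and $\delta u_i(\tau)$ at fixed proper time. Write
$$
\delta_i\Lambda_{ij}=\ip{\nabla_\xi\Lambda_{ij}}{\delta X_i(\tau)}+\ip{\nabla_w\Lambda_{ij}}{\delta u_i(\tau)},
$$
and define a one-form on $\M$ by
\begin{equation}\label{Theta}
\Theta(\delta)=\sum_i\ip{\pi_i(0)}{\delta X_i(0)}+\eps\sum_{i\ne j}\int_{-\infty}^0\!\int_0^\infty\delta_i\Lambda_{ij}\,d\sigma\,d\tau .
\end{equation}
As for \eqref{momentum}, the integrals extend over bounded sets, locally uniformly on $\M$. The form $\Theta$ is of class $C^{k-1}$ and is Poincar\'e invariant. For an element $Z$ of the Poincar\'e algebra, we use the same letter for the induced vector fields on $\M$ and $\Gamma$, and we put $Q_Z=\Theta(Z)$.

\begin{theorem}\label{thm:symplectic}
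For small $\eps$, the form $-d\Theta$ is the pullback of a Poincar\'e-invariant symplectic form $\omega$ on $\Gamma$, of class $C^{k-2}$. The functions $Q_Z$ descend to $\Gamma$, satisfy $\iota_Z\omega=dQ_Z$, and form an equivariant momentum map. The Hamiltonian of \eqref{newton} is the energy $P^0$ given by \eqref{momentum}.
\end{theorem}

\begin{proof}
Put $U_l=-\eps\sum_{j\ne l}\int_{-\infty}^0\Lambda_{lj}(0,\sigma)\,d\sigma$. Since $\ip{u_l}{\delta u_l}=0$, equation \eqref{EL} gives
$$
\frac d{d\tau}\ip{\pi_l}{\delta X_l}=-\eps\sum_{j\ne l}\int_\R\delta_l\Lambda_{lj}\,d\sigma .
$$
The flow of $H_l$ moves the $l$th point of the cut in \eqref{Theta}. Hence
\begin{align*}
(\mathcal L_{H_l}\Theta)(\delta)&=\eps\sum_{j\ne l}\Big(-\int_\R\delta_l\Lambda_{lj}(0,\sigma)\,d\sigma+\int_0^\infty\delta_l\Lambda_{lj}(0,\sigma)\,d\sigma-\int_{-\infty}^0\delta_j\Lambda_{jl}(\sigma,0)\,d\sigma\Big)\\
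&=dU_l(\delta).
\end{align*}
For $\delta=H_l$, we have $\delta_l\Lambda_{lj}=\partial_\tau\Lambda_{lj}$, and the other variations vanish. Euler's identity yields
$$
\Theta(H_l)=-m_l-\eps\sum_{j\ne l}\int_\R\Lambda_{lj}(0,\sigma)\,d\sigma+\eps\sum_{j\ne l}\int_0^\infty\Lambda_{lj}(0,\sigma)\,d\sigma=-m_l+U_l .
$$
By Cartan's formula, $\iota_{H_l}d\Theta=0$. Thus $-d\Theta$ descends to a closed invariant form $\omega$ on $\Gamma$.

The function $U_l$ is invariant and $[H_l,Z]=0$, so $H_lQ_Z=dU_l(Z)=0$. The invariance of $\Theta$ gives $\iota_Z\omega=dQ_Z$ and the equivariance of $Z\mapsto Q_Z$. For a translation $Z\in\R^{1,3}$, we have $Q_Z=\ip PZ$. The flow of \eqref{newton} is generated by $Z=-e_0$, so its Hamiltonian is $P^0$.

It remains to prove nondegeneracy. Restrict $\Theta$ to $\Gamma\times\{0\}$ and use group coordinates. Distinct groups do not interact, so $\Theta$ is a sum of forms $\Theta_G$, each involving only the coordinates of $G$. By Lemma~\ref{lem:cut}, the integrals in \eqref{Theta} and in $\pi_i(0)$ can be restricted to $|\tau|,|\sigma|\leq4R$. On that range, Lemma~\ref{lem:special} and the bounds on $J$ show that the first two derivatives of $(X_i,u_i)$ with respect to $\eta$ are bounded by a constant. Consequently, with $\eta_i=(x_i,p_i)$,
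$$
\Theta_G=\sum_{i\in G}m_i\big(p_i-u_i^0\beta\big)\cdot dx_i+O(\eps)\quad\text{in }C^1,
$$
uniformly in the data and in $\beta$. The Jacobian matrix of $p\mapsto p-u^0\beta$ has bounded entries, and its determinant is $J/u^0\geq e^{-2\rho_*}$. The exterior derivative of the leading term therefore has a uniformly bounded inverse, and $\omega$ is nondegenerate for small $\eps$.
\end{proof}

\subsection{Separation of clusters}

\begin{proposition}\label{prop:cluster}
There are constants $C,\kappa>0$ such that the following holds for small $\eps$. Let $\{1,\dots,N\}$ be the disjoint union of $I$ and $I'$. At every point of $\Gamma$ with $|x_i-x_j|\geq\ell$ for all $i\in I$ and $j\in I'$,
$$
|a_i-a_i^I|\leq C|\eps|e^{-\kappa\ell}\qquad(i\in I).
$$
If the positions in $I'$ are translated by $z\in\R^3$ and $|z|\to\infty$, then $\omega-\omega^I-\omega^{I'}$ and $Q_Z-Q_Z^I-Q_Z^{I'}$ tend to zero, locally uniformly in the untranslated data.
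\end{proposition}

\begin{proof}
By \eqref{defa} and \eqref{norms}, the linear map $\dot u_i\mapsto a_i$ is bounded for the norm $|\cdot|_{u_i}$, uniformly in $u_i$. In view of \eqref{acc}, we may assume that $\ell$ is large.

Use group coordinates and fix a group $G$. Let $y$ solve \eqref{truncated}. Let $\tilde y$ solve the same problem with $W_{ij}$ replaced by zero for all pairs with one index in $I$ and one in $I'$. Since the partition is adapted to both subsystems, $\tilde y$ represents their separate motions.

The Minkowski square of the separation between initial events of $I$ and $I'$ is at least $\ell^2$. Their spatial distance is thus at least $\ell$ in the frame of $G$ as well. We have $|d\tilde y_i/ds|\leq K$, and $W_{ij}$ vanishes when $|x-x'|>L$. For large $\ell$, it follows that $\tilde y$ solves \eqref{truncated} on $|s|\leq\ell/(4K)$. Lemma~\ref{lem:special}(iii) gives
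\begin{equation}\label{close}
|y(s)-\tilde y(s)|\leq Ce^{\lambda|s|}e^{-\kappa\ell},\qquad\kappa=\frac{\lambda}{4K}.
\end{equation}
At $s=0$, both curves satisfy \eqref{truncated} and have the same states. Their proper accelerations therefore differ by at most $C|\eps|e^{-\kappa\ell}$, which proves the first assertion.

On bounded intervals of $s$, the derivatives of $y$ and $\tilde y$ with respect to $\eta$ are bounded up to order three, uniformly in $z$. By interpolation with \eqref{close}, the derivatives of $y-\tilde y$ up to order two are exponentially small in $|z|$, locally uniformly in the untranslated data. On $\Gamma\times\{0\}$, formula \eqref{Theta} involves only $|\tau|,|\sigma|\leq4R$, and its terms coupling $I$ to $I'$ vanish for large $|z|$. Hence $\Theta-\Theta^I-\Theta^{I'}\to0$ in $C^1$, which gives the assertion for $\omega$. Finally, $Q_Z$ is given by \eqref{Theta} with $\delta X_i=Z(X_i)=O(1+|z|)$, and this factor is absorbed by the exponential decay in \eqref{close}.
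\end{proof}

\section{Application to pair potentials}\label{sec:potentials}

\subsection{The nonrelativistic limit}

\begin{theorem}\label{thm:main}
Let $N\geq2$, $k\geq1$ and $m_1,\dots,m_N>0$. Let $V_{ij}(x)=\phi_{ij}(|x|^2)$, with $\phi_{ij}=\phi_{ji}\in C_c^\infty(\R)$. There are $c_0,C,\kappa>0$ such that, for every $c\geq c_0$ and every nonempty $I\subset\{1,\dots,N\}$, there are $C^k$ accelerations $(a_i^I)_{i\in I}$ on $(\R^3\times\{|v|<c\})^I$ with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The system $d^2x_i/dt^2=a_i^I$ is complete, and it is invariant under the Poincar\'e group with speed of light $c$.
\item The induced action on phase space preserves a $C^k$ symplectic form and has an equivariant momentum map.
\item If $I,I'$ are disjoint and $|x_i-x_j|\geq\ell$ for all $i\in I$ and $j\in I'$, then $|a_i^{I\cup I'}-a_i^I|\leq Ce^{-\kappa\ell}$ for $i\in I$. The symplectic form and the momentum map separate as in Proposition~\ref{prop:cluster}.
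\item If $\max_j|v_j|\leq c/2$, then
$$
\Big|a_i^I+\frac1{m_i}\sum_{j\in I\setminus\{i\}}\nabla V_{ij}(x_i-x_j)\Big|\leq\frac Cc\big(1+\max_j|v_j|\big).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $g,h\in C_c^\infty(\R)$ with $g$ even, $\int g=1$ and $h(1)=1$. For $u,u'\in\Hy$, let $e\in\Hy$ be proportional to $u+u'$, and put
$$
\Lambda_{ij}(\xi,u,u')=\phi_{ij}\big(\ip\xi\xi+\ip\xi e^2\big)\,g\big(\ip\xi e\big)\,h\big(-\ip u{u'}\big).
$$
Extend $\Lambda_{ij}$ by homogeneity. On its support, $d(u,u')$ and $|\xi|_e$ are bounded, so Assumption~\ref{ass} holds by \eqref{norms}. Moreover,
\begin{equation}\label{static}
\int_\R\Lambda_{ij}\big((t,x),e_0,e_0\big)\,dt=V_{ij}(x).
\end{equation}
Apply the preceding sections with $k+2$ in place of $k$, and denote the accelerations obtained there by $\hat a_i^I(x,v;\eps)$. Define
$$
a_i^I(x,v)=c^2\,\hat a_i^I(x,v/c;c^{-2}).
$$
This corresponds to taking $\eps=c^{-2}$ and $X^0=ct$. Assertions (i)--(iii) follow from Corollary~\ref{cor:newton}, Theorem~\ref{thm:symplectic} and Proposition~\ref{prop:cluster}.

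For (iv), return to units in which the speed of light is one. Assume that $|v_j|\leq1/2$ for all $j$, and put $\nu=|\eps|+\max_j|v_j|$. By Lemma~\ref{lem:cut}, only $|\sigma|\leq4R$ contributes to $\sF_i(0)$. On that range, \eqref{acc} gives $X_j(\sigma)=(\sigma,x_j)+O(\nu)$ and $u_j(\sigma)=e_0+O(\nu)$. Thus $\sF_i(0)$ differs by $O(\nu)$ from its value for particles at rest, uniformly in the positions. For particles at rest, the first term of $\sF_{ij}$ is a derivative in $\sigma$ and has integral zero. By \eqref{static}, the second term has integral $-(0,\nabla V_{ij}(x_i-x_j))$. Equations \eqref{EL2} and \eqref{defa} now give
$$
\hat a_i^I=-\frac\eps{m_i}\sum_{j\in I\setminus\{i\}}\nabla V_{ij}(x_i-x_j)+O(|\eps|\nu).
$$
Rescaling proves (iv).
\end{proof}

\subsection{Scattering}

The next statement shows that Newtonian deflections persist. In particular, the systems of Theorem~\ref{thm:main} are not free motions written in distorted coordinates.

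\begin{corollary}
Consider a Newtonian two-body orbit for the potential $V_{12}$, with $|x_1-x_2|\to\infty$ as $t\to\pm\infty$ and asymptotic velocities $v_i^\pm$. For large $c$, the solution of the two-particle system constructed above, with the same data at $t=0$, is uniform rectilinear for large positive and for large negative times. Its asymptotic velocities tend to $v_i^\pm$ as $c\to\infty$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cut}, there is $\ell_0$, independent of $c$, such that the accelerations vanish when $|x_1-x_2|>\ell_0$ and $|v_1|,|v_2|\leq c/2$. Choose $T$ so that, for $|t|\geq T$, the Newtonian particles move freely at distance greater than $\ell_0$, strictly approaching each other for $t\leq-T$ and strictly receding for $t\geq T$. By (iv) and Gronwall's inequality, the relativistic positions and velocities converge to the Newtonian ones on $[-T,T]$. For large $c$, the straight continuations beyond $\pm T$ stay more than $\ell_0$ apart, and hence solve the equations.
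\end{proof}

\subsection{Necessity of many-body forces}

Many-body terms are familiar from formal expansions in $1/c$. The following is an exact statement, again in units with $c=1$.

\begin{proposition}\label{prop:pairs}
Let $a(z,v,v')$ be a $C^1$ function of $z\in\R^3$ and $|v|,|v'|<1$, with values in $\R^3$, which tends to zero as $|z|\to\infty$. Put $a_{ij}=a(x_i-x_j,v_i,v_j)$. If the system $d^2x_i/dt^2=\sum_{j\ne i}a_{ij}$ is complete and Poincar\'e invariant for both $N=2$ and $N=3$, then $a=0$.
\end{proposition}

\begin{proof}
An infinitesimal boost in the direction $n$ changes a trajectory by $\delta x_i(t)=(n\cdot x_i(t))v_i(t)-tn$. Inserting this in the linearized equations at $t=0$ gives \eqref{CH}. Write \eqref{CH} for $N=3$ and $i=1$, and subtract the same identity for the pairs $\{1,2\}$ and $\{1,3\}$. What remains is
$$
n\cdot(x_2-x_1)\,(a_{23}\cdot\partial_{v_2})a_{12}+n\cdot(x_3-x_1)\,(a_{32}\cdot\partial_{v_3})a_{13}=0 .
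$$
For noncollinear positions, choose $n$ orthogonal to $x_3-x_1$ but not to $x_2-x_1$. We obtain $(a_{23}\cdot\partial_{v_2})a_{12}=0$, and this extends to all positions by continuity.

Suppose that $a\ne0$. Some two-body solution then has nonzero proper acceleration at some event. A Lorentz transformation can give this event any prescribed velocity, and any direction of proper acceleration. Hence, for each $v_2$, the vectors $a_{23}$ span $\R^3$ as $x_3$ and $v_3$ vary. It follows that $a_{12}$ does not depend on $v_2$. In \eqref{CH} for $N=2$ and $i=1$, the only term that still involves $v_2$ is $n\cdot(x_2-x_1)\,v_2\cdot\partial_{x_2}a_{12}$. So $a$ does not depend on $z$, and it vanishes by the condition at infinity. This is a contradiction.
\end{proof}

In particular, for three identical particles, a nonzero potential and large $c$, the accelerations constructed in Theorem~\ref{thm:main} are not the sums of the two-body accelerations.

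\section{Concluding remarks}\label{sec:conclusion}

At weak coupling, every Fokker action of finite range is equivalent to a Hamiltonian system of Newton equations on the whole phase space, and this system is Poincar\'e invariant and separable. There is no conflict with the no-interaction theorems: the positions are not required to be canonical, and the construction does not use the constraint formalism of \cite{Balachandran}. The forces are instantaneous in every frame, and we make no claim of causality. Two questions are left open by our proof.

\paragraph{Dependence on the number of particles.}
Theorem~\ref{thm:main} treats all subsystems of a given finite system, but $c_0$ depends on $N$, in particular through the bound $\rho_*$ on the size of the velocity groups. We do not know whether one interacting two-body system extends to a separable family for all $N$ at a fixed value of $c$.

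\paragraph{Smoothness and range.}
The threshold also depends on $k$, since derivatives of higher order need faster growing weights in Lemma~\ref{lem:special}. In addition, our kernels have compact support in relative position and in relative velocity. Obtaining $C^\infty$ accelerations at a fixed coupling, or forces with a Coulomb tail, would require another argument.

\appendix

\section{Appendix: global solutions of the truncated system}

The lemma below adapts the method of \cite{Driver68,Chicone} to advanced terms and to unequal initial times.

\begin{lemma}\label{lem:special}
Let $K,L\geq1$. Consider \eqref{truncated} for at most $N$ particles, where $F_i$, $W_{ij}$ and their derivatives up to order $k+1$ are bounded by $K$, and $s_i\in[-1,1]$. There are $\eps_1,\lambda,C>0$, depending only on $K,L,N,k$, such that the following holds for $|\eps|\leq\eps_1$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
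\item For every $\eta$, there is a unique $C^1$ solution $y$ on $\R$.
\item The map $(s,\eta)\mapsto y(s)$ is $C^k$. For each $S$, its derivatives of orders $1,\dots,k$ are bounded on $|s|\leq S$ by a constant depending only on $S,K,L,N,k$.
\item Let $\tilde y$ be a $C^1$ curve with $\tilde y_i(s_i)=\eta_i$ and $|d\tilde y_i/ds|\leq K$, which satisfies the equation for $|s|\leq S$, where $S\geq1$. Then $|y(s)-\tilde y(s)|\leq Ce^{\lambda(|s|-S)}$ for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Denote the right-hand side of \eqref{truncated} by $\Phi_i[y](s)$, and put
$$
(\mathcal Ty)_i(s)=\eta_i+\int_{s_i}^s\Phi_i[y](s')\,ds',\qquad\|y\|_\mu=\max_i\sup_s e^{-\mu|s-s_i|}|y_i(s)| .
$$
For $|r|\leq L$, we have $|s+r-s_j|\leq|s-s_i|+L+2$. Therefore
$$
\|\Phi[y]-\Phi[\bar y]\|_\mu\leq K\big(1+4NLK|\eps|e^{\mu(L+2)}\big)\|y-\bar y\|_\mu .
$$
Take $\lambda=4K$, and choose $\eps_1$ so that $4NLK\eps_1e^{(k+1)\lambda(L+2)}\leq1$. Integration from $s_i$ gains a factor $1/\mu$. Hence $\mathcal T$ and its linearizations have Lipschitz constant at most $1/2$ for $\|\cdot\|_\mu$, whenever $\lambda\leq\mu\leq(k+1)\lambda$. Every solution grows at most linearly, because $F_i$ is bounded, and so has finite norm $\|\cdot\|_\lambda$. The contraction principle gives (i).

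The iterates $y^{(0)}=\eta$, $y^{(n+1)}=\mathcal Ty^{(n)}$ are $C^{k+1}$ in $\eta$, and $\|y^{(n)}-y\|_\lambda\leq C2^{-n}$ uniformly in $\eta$. Let $1\leq l\leq k+1$. The derivative $D_\eta^l\Phi[y^{(n)}]$ is the linearization of $\Phi$ applied to $D_\eta^ly^{(n)}$, plus terms involving products of lower derivatives. In each product the orders add up to $l$, the coefficients are bounded, and the factors are evaluated within distance $L$ of $s$. By induction on $l$, we obtain constants $C_l$, independent of $n$ and $\eta$, such that
$$
\|D_\eta^ly^{(n+1)}\|_{l\lambda}\leq\tfrac12\|D_\eta^ly^{(n)}\|_{l\lambda}+C_l ,
$$
and hence these norms are bounded uniformly in $n$ and $\eta$. By interpolation in $\eta$, the derivatives $D_\eta^ly^{(n)}$ with $l\leq k$ converge, uniformly for bounded $s$. So $D_\eta^ly$ exists, is continuous in $(s,\eta)$, and satisfies the same bounds. Derivatives in $s$ and mixed derivatives are then obtained inductively from $dy/ds=\Phi[y]$. This proves (ii).

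For (iii), the residual $d\tilde y_i/ds-\Phi_i[\tilde y]$ vanishes on $[-S,S]$ and is bounded by $2K$. Consequently,
$$
\|y-\tilde y\|_\lambda\leq2\|\tilde y-\mathcal T\tilde y\|_\lambda\leq4K\sup_s\,(|s|-S)_+\,e^{-\lambda(|s|-1)}\leq Ce^{-\lambda S}.\qedhere
$$
\end{proof}

\end{document}
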